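# Universal factorization of matrix polynomials: optimal scalar cofactors, skew parallelogram nets, and hardness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoffmann, Sageman-Furnas and Steinmeier showed that generic $2\times2$ matrix polynomials are products of linear factors, and used this to interpret polynomial Lax representations as skew parallelogram nets. We remove the genericity assumption and the restriction on the size. Every monic complex $m\times m$ polynomial of degree $n$ becomes a product of linear factors after multiplication by any monic scalar polynomial of degree $\lceil 2(m-1)(n-1)/m\rceil$ that is coprime to its determinant. This degree is optimal for all $m$ and $n$. Every polynomial Lax system on $\mathbb Z^2$ is, up to scalar factors, the restriction of a skew parallelogram net to a sublattice. In contrast, deciding factorability without a scalar factor is NP-hard, already for $2\times2$ matrices.

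## 1. Introduction

A matrix polynomial is *monic* if its leading coefficient is $I$. A monic polynomial *splits* over a field $K$ if it is a product of factors $z-u$ with $u\in M_m(K)$. The field is $\mathbb C$ unless stated otherwise.

Monicity is only a normalization. If $\deg P\le n$ and $\det P(z_0)\ne0$, then $P(z_0)^{-1}z^nP(z_0+1/z)$ is monic.

### Previous results

The factorization theorem of [1, §2.5] concerns a $2\times2$ polynomial $P$ and two roots $a,b$ of $\det P$ with $\ker P(a)\cap\ker P(b)=0$. It gives a unique right factor $z-u$ such that $u$ has eigenvalues $a,b$. Thus $P$ splits if such a pair exists at every step. This is used in [1, 2] to argue that skew parallelogram nets encompass all systems with a generic polynomial Lax representation.

Stronger sufficient conditions are classical and hold in every size. A monic polynomial splits if all its elementary divisors are linear [3, 4]. By a theorem of Krupnik [5], degree at most two suffices. Shavarovskii [6] gives further conditions of this kind. Some condition is needed: $z^2I-N$ does not split when $N$ is a nonzero nilpotent $2\times2$ matrix.

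A scalar factor changes neither the projective action of a Lax matrix nor the trace-free part of the Sym formula. The idea of multiplying by a scalar polynomial to force a factorization comes from kinematics [7]. Scharler and Schröcker [8, Theorem 3.17] proved that such a *cofactor* exists for split quaternions, that is, for real $2\times2$ matrices. Li, Schröcker and Siegele [9, Corollary 2] proved the same for spinor polynomials. To my knowledge, the optimal cofactor degree was not known for matrices of any size $m\ge2$.

For dual quaternion motion polynomials there is an a priori factorability criterion [10]. In [9, §3] a similar criterion for split quaternions is described as "currently out of reach".

### New results

Let $\delta(P)$ be the least degree of a monic scalar polynomial $q$ such that $qP$ splits. Put
$$\kappa(m,n)=\left\lceil \frac{2(m-1)(n-1)}{m}\right\rceil .$$

**Theorem A.** Let $P\in M_m(\mathbb C[z])$ be monic of degree $n\ge1$.

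1. We have $\delta(P)\le\kappa(m,n)$. The same bound holds for a product of any number of monic polynomials of degree at most $n$.
2. If $q$ is monic and coprime to $\det P$, then $qP$ splits if and only if $\deg q\ge\delta(P)$.
3. If $J$ is the nilpotent Jordan block of size $m$, then $\delta(z^nI-J)=\kappa(m,n)$.

So $3n-2$ linear factors suffice in every size, and the optimal cofactor degree for $m=2$ is $n-1$. For example,
$$(z-1)\begin{pmatrix}z^2&-1\\0&z^2\end{pmatrix}=\begin{pmatrix}z-1&-1\\0&z\end{pmatrix}\begin{pmatrix}z&1\\0&z\end{pmatrix}\begin{pmatrix}z&0\\0&z-1\end{pmatrix}.$$
Theorem 4.1 below characterizes $\delta(P)$ for each individual $P$.

Factoring the edges of a Lax system one at a time does not yet give a net, because the faces must also be filled in. A *Lax system of degrees* $n_1,\dots,n_d\ge1$ is a family of monic $L^i(x)\in M_m(\mathbb C[z])$ of degree $n_i$, for $x\in\mathbb Z^d$, such that
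$$L^j(x+e_i)L^i(x)=L^i(x+e_j)L^j(x).$$
Any polynomial solution of these equations with bounded degrees and nonzero determinants can be brought to this form. Move to infinity a point at which no determinant vanishes, and gauge away the leading coefficients.

When $L^i=z+p^i$, these equations say exactly that $p$ is a *skew parallelogram net* [1]. The net is *evolvable* if $p^j(x)-p^i(x)$ is invertible for all $x$ and all $i\ne j$. Call a Lax system *nonresonant* if $\det L^i(x)$ and $\det L^j(x)$ are coprime for all $x$ and all $i\neq j$.

**Theorem B.** Let $m\ge2$. Let $L$ be any Lax system with $d\le2$, or a nonresonant Lax system with $d$ arbitrary. Put
$$k_i=2\lceil (m-1)n_i/m\rceil,\qquad N_i=n_i+k_i .$$
Choose monic scalar polynomials $q_i$ of degree $k_i$ such that $q_1\cdots q_d$ has simple roots and is coprime to every $\det L^j(x)$. Then there is a skew parallelogram net $p$ on $\mathbb Z^d$ such that, for all $x$ and $i$,
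$$q_i\,L^i(x)=\bigl(z+p^i(y+(N_i-1)e_i)\bigr)\cdots\bigl(z+p^i(y+e_i)\bigr)\bigl(z+p^i(y)\bigr),$$
where $y=(N_1x_1,\dots,N_dx_d)$. If $L$ is nonresonant, $p$ can be taken evolvable.

Such $q_i$ exist, since only countably many roots are excluded. Also $k_i\le\kappa(m,n_i)+3$, so $k_i$ is within $3$ of what a single edge can require.

**Theorem C.** Let $P$ be a monic $2\times2$ polynomial of degree $n\ge2$.

1. Over $\mathbb C$, the polynomial $P$ is not a product of two nonconstant monic polynomials if and only if $P=(z-a)^nI+c(z)N$, where $N\neq0$ is a constant nilpotent matrix, $\deg c<n$ and $c(a)\ne0$.
2. If $s\ge2$ and all roots of $\det P$ have multiplicity at most $s$, then $\delta(P)\le\lfloor s/2\rfloor-1$. This is sharp for every $s$.
3. If $P$ is real, then $qP$ splits over $\mathbb R$ for every monic $q$ of degree $2\lfloor n/2\rfloor$ that has only real roots and is coprime to $\det P$. For every $n$, some real $P$ admits no real cofactor of smaller degree.

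In part 2, the case $s=2$ follows from [5], and I claim no priority for $s=3$.

**Theorem D.** Let $K$ be $\mathbb Q$, $\mathbb R$ or $\mathbb C$. It is NP-hard to decide whether a monic polynomial in $M_2(\mathbb Q[z])$, given by the full list of its coefficients, splits over $K$.

Thus, unless P = NP, no necessary and sufficient version of the condition in [1] can be checked in polynomial time. The same applies to any criterion for split quaternions.

**Method.** We use the classical correspondence between divisors and invariant subspaces [4], together with reduced bases [11]. Geometrically, the cofactor provides generic Hecke modifications that balance vector bundles on $\mathbb P^1$. The min–max criterion of Section 7 is reminiscent of the link found in [12] between scheduling and factorization into rational factors of McMillan degree one.

## 2. Lattices

Let $K$ be an infinite field and $R=K[z]$. Vectors are rows unless stated otherwise. The degree of a rational function is the degree of its numerator minus that of its denominator. The degree of a vector is the largest degree of its entries.

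A *lattice* is a module $\Lambda=R^m\Phi\subset K(z)^m$ with $\Phi\in GL_m(K(z))$. Its *index* is $\operatorname{ind}\Lambda=\deg\det\Phi$. We need four standard facts.

**(F1)** Let $\Lambda'=R^m\Phi'\subset\Lambda$. Then $\Phi'\Phi^{-1}$ is a polynomial matrix. Up to a constant, its determinant is the characteristic polynomial $\chi(\Lambda/\Lambda')$ of $z$ acting on $\Lambda/\Lambda'$. Hence
$$\dim_K\Lambda/\Lambda'=\operatorname{ind}\Lambda'-\operatorname{ind}\Lambda.$$
Every intermediate $R$-module is a lattice. If all roots of $\chi(\Lambda/\Lambda')$ lie in $K$, then $\Lambda$ and $\Lambda'$ are joined by a *complete chain*, meaning one whose successive quotients have dimension one.

**(F2)** Every lattice has a *reduced basis* $v_1,\dots,v_m$, that is, a basis whose leading coefficient vectors are linearly independent. To see this, take a basis with least degree sum. A linear relation among the leading vectors would allow us to lower the largest degree involved.

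With $\rho_j=\deg v_j$, we have
$$\sum_j\rho_j=\operatorname{ind}\Lambda,\qquad \deg\sum_j f_jv_j=\max_j(\deg f_j+\rho_j).$$
We call the $\rho_j$ the *degrees* of $\Lambda$, and write $\rho_-$ and $\rho_+$ for the smallest and the largest. For $\ell\ge\rho_+$, the space $\Lambda_{<\ell}=\{v\in\Lambda:\deg v<\ell\}$ has dimension $m\ell-\operatorname{ind}\Lambda$.

**(F3)** The number $\rho_-$ is the least degree of a nonzero vector of $\Lambda$. The number $\rho_+$ is the least $\ell$ such that the vectors of $\Lambda$ of degree at most $\ell$ span $K(z)^m$. Therefore
$$\Lambda'\subset\Lambda\ \Longrightarrow\ \rho_\pm(\Lambda')\ge\rho_\pm(\Lambda).$$
Right multiplication by a matrix polynomial of degree $k$ with invertible leading coefficient adds $k$ to all degrees.

**(F4)** Call $\Lambda$ *balanced of level* $\ell$ if all its degrees equal $\ell$. A lattice of index $m\ell$ is balanced if and only if $\Lambda_{<\ell}=0$. It then has a unique *normalized* basis matrix $\Phi=z^\ell(I+O(1/z))$.

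If $\Lambda'\subset\Lambda$ are balanced of levels $\ell',\ell$, with normalized bases $\Phi',\Phi$, then $\Phi'\Phi^{-1}$ is a monic polynomial of degree $\ell'-\ell$. So a monic $Q$ splits if and only if $R^m$ and $R^mQ$ are joined by a decreasing chain of balanced lattices of levels $0,1,\dots,\deg Q$.

## 3. The balancing lemma

Let $q=(z-a_1)\cdots(z-a_k)$, where $k\ge1$ and the $a_r\in K$ need not be distinct. Put $A=R/qR$.

A lattice $\Lambda=R^m\Phi$ is *regular at* $q$ if $\Phi$ and $\Phi^{-1}$ have no pole at any $a_r$. By (F1), a lattice lying between two such lattices is also regular at $q$. For regular $\Lambda$, reduction modulo $q$ is a surjection $\Lambda\to A^m$ with kernel $q\Lambda$. Write $\Lambda[H]$ for the preimage of a submodule $H\subset A^m$.

For a tuple $f=(f_1,\dots,f_m)$ of monic divisors of $q$, put $H(f)=f_1A\oplus\dots\oplus f_mA$. Extend the sequence $(a_r)$ periodically, and put
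$$\pi_t=(z-a_1)\cdots(z-a_t),\qquad 0\le t\le mk.$$
Define $H_t=H(f)$ by requiring $f_1\cdots f_j=\gcd(\pi_t,q^j)$ for all $j$.

If $a$ has multiplicity $\mu$ in $q$ and $\tau$ in $\pi_t$, then its multiplicity in $f_j$ is $\min(\tau,j\mu)-\min(\tau,(j-1)\mu)$. This is nondecreasing in $\tau$. Hence
$$A^m=H_0\supset H_1\supset\dots\supset H_{mk}=0,\qquad \operatorname{codim}H_t=t.$$

**Lemma 3.1.** Suppose that $\Lambda$ is regular at $q$ and that its degrees lie in $[\ell-k,\ell]$. Put $t=m\ell-\operatorname{ind}\Lambda$. Then $\Lambda[H_tg]$ is balanced of level $\ell$ for all $g$ in a nonempty Zariski open subset of $GL_m(A)\subset K^{km^2}$.

*Proof.* If $H$ has codimension $t$, then $\Lambda[H]$ has index $m\ell$. By (F4), it is balanced exactly when the map
$$\Lambda_{<\ell}\longrightarrow A^m/H$$
between $t$-dimensional spaces is injective. This is the nonvanishing of a determinant formed from a $K$-basis of $H$ and the reductions of a basis of $\Lambda_{<\ell}$. So the condition on $g$ is open, and it suffices to find one $g$.

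*Step 1.* Call a tuple $f$ of monic divisors of $q$ *good* if $\prod f_j=\pi_t$ and $\Lambda[H(f)g]$ is balanced for some $g\in GL_m(A)$. We show that a good tuple exists.

Take a reduced basis $v_j$. The numbers $c_j=\ell-\rho_j$ lie in $[0,k]$ and have sum $t$. Cut the list $a_1,\dots,a_t$ into consecutive blocks of lengths $c_1,\dots,c_m$, and let $f_j$ be the product of $z-a$ over the $j$-th block. A block is no longer than one period, so $f_j\mid q$.

The vectors $f_jv_j$ all have degree $\ell$ and form a reduced basis of $\Lambda[H(f)g]$, where $g$ has rows $v_j\bmod q$. So $f$ is good.

*Step 2.* Choose a good $f$ that maximizes $\sum_{a}\sum_j(\operatorname{ord}_af_j)^2$, and a corresponding $g$. Let $a$ be a root of $q$ of multiplicity $\mu$, and put $w=z-a$. Suppose that for some $i\ne j$ the orders $\alpha=\operatorname{ord}_af_i$ and $\beta=\operatorname{ord}_af_j$ satisfy $0<\beta\le\alpha<\mu$.

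Work in the direct summand $(K[w]/w^\mu)^m$ of $A^m$. In the monomial $K$-basis of this component of $H(f)$, replace the single vector $w^\alpha e_i$ by
$$w^\alpha e_i+\varepsilon w^{\beta-1}e_j,\qquad\varepsilon\in K.$$
The span is still stable under $w$. We obtain a submodule $H^\varepsilon$ of codimension $t$. By the determinant condition, $\Lambda[H^\varepsilon g]$ is balanced for some $\varepsilon\ne0$.

Put $e_j'=w^{\alpha-\beta+1}e_i+\varepsilon e_j$. Replacing $e_j$ by $e_j'$ is an invertible change of basis. The modified part of $H^\varepsilon$ is generated by $w^{\alpha+1}e_i$ and $w^{\beta-1}e_j'$. So replacing $(\alpha,\beta)$ by $(\alpha+1,\beta-1)$ gives another good tuple, contrary to maximality.

Thus at each root $a$, at most one order lies strictly between $0$ and $\mu$. The sum of the orders is prescribed, so they are a permutation of the orders defining $H_t$. By the Chinese remainder theorem, these permutations are realized by a single element of $GL_m(A)$. Hence $H(f)$ lies in the orbit of $H_t$. ∎

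For simple roots, taken in a suitable order, the lemma gives the following.

**Corollary 3.2.** In the setting of Lemma 3.1, let $a_1,\dots,a_k$ be distinct. Let $t_1,\dots,t_k$ be integers with sum $t$ that differ pairwise by at most one. Then there are subspaces $W_r\subset K^m$ of codimension $t_r$ such that $\{v\in\Lambda: v(a_r)\in W_r\text{ for all }r\}$ is balanced of level $\ell$.

## 4. An exact criterion and the proof of Theorem A

**Theorem 4.1.** Let $P\in M_m(R)$ be monic of degree $n$, and let $k\ge0$. The following are equivalent.

- **(a)** $qP$ splits over $K$ for some monic $q\in R$ of degree $k$.
- **(b)** $qP$ splits over $K$ for every monic $q$ of degree $k$ that is coprime to $\det P$ and has all its roots in $K$.
- **(c)** There are lattices $R^m=\Lambda_0\supseteq\Lambda_1\supseteq\dots\supseteq\Lambda_{n+k}=R^mP$ such that $\dim\Lambda_\ell/\Lambda_{\ell+1}\le m$ and the degrees of $\Lambda_\ell$ lie in $[\ell-k,\ell]$.

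*Proof.* For $k=0$ this is (F4), so let $k\ge1$. Since $K$ is infinite, (b) implies (a).

Assume (a). Let $R^m=M_0\supset\dots\supset M_{n+k}=qR^mP$ be the corresponding chain of balanced lattices, and put
$$\Lambda_\ell=M_\ell+R^mP.$$
The endpoints are as required, and $\Lambda_\ell/\Lambda_{\ell+1}$ is a quotient of the $m$-dimensional space $M_\ell/M_{\ell+1}$. Also $q\Lambda_\ell\subset M_\ell\subset\Lambda_\ell$. By (F3), $\rho_-(\Lambda_\ell)+k\ge\ell\ge\rho_+(\Lambda_\ell)$. This proves (c).

Assume (c), and take $q$ as in (b). All $\Lambda_\ell$ are regular at $q$. The integers $t_\ell=m\ell-\operatorname{ind}\Lambda_\ell$ are nondecreasing, with $t_0=0$ and $t_{n+k}=mk$.

Over an infinite field, finitely many nonempty Zariski open subsets of an affine space have a common point. So Lemma 3.1 gives a single $g$ such that
$$M_\ell=\Lambda_\ell[H_{t_\ell}g]$$
is balanced of level $\ell$ for every $\ell$. These lattices decrease from $R^m$ to $qR^mP$. By (F4), $qP$ splits. ∎

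**Proof of Theorem A(1).** Let $P$, of total degree $D$, be a product of monic polynomials of degree at most $n$. Refine the corresponding chain of balanced lattices to a complete chain
$$R^m=\Gamma_0\supset\dots\supset\Gamma_{mD}=R^mP.$$
By (F3), every $\Gamma_i$ satisfies $\rho_+-\rho_-\le n$. Set $\Gamma_i=\Gamma_0$ for $i<0$ and $\Gamma_i=\Gamma_{mD}$ for $i>mD$.

Put $T=(m-1)(n-1)$ and $k=\kappa(m,n)$, so that $mk\ge2T$. We claim that
$$\Lambda_\ell=\Gamma_{m\ell-T},\qquad 0\le\ell\le D+k,$$
satisfies (c). Only the degree bounds need checking.

If $m\ell-T<0$, all degrees are $0$ and $\ell\le k$. If $m\ell-T>mD$, all degrees are $D$ and $D<\ell\le D+k$. In both cases the bounds hold.

Otherwise the degrees have sum $m\ell-T$. If $\rho_+\ge\ell+1$, this sum would be at least
$$m(\ell+1)-(m-1)n=m\ell-T+1.$$
If $\rho_-\le\ell-k-1$, it would be at most
$$m(\ell-k-1)+(m-1)n=m\ell-mk+T-1<m\ell-T.$$
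Both are impossible, which proves the claim.

**Proof of Theorem A(2).** Condition (a) holds exactly for $k\ge\delta(P)$, since extra scalar linear factors can be appended. Apply Theorem 4.1.

**Proof of Theorem A(3).** We may assume $m,n\ge2$. The rows of $P=z^nI-J$ are $z^ne_j-e_{j+1}$ for $j<m$, and $z^ne_m$. The map $v\mapsto\sum_jv_jz^{(j-1)n}$ identifies $R^m/R^mP$ with $R/(z^{mn})$. So the only intermediate lattices are
$$\Gamma_i=\Bigl\{v\in R^m:\ z^i\ \Big|\ \sum_jv_jz^{(j-1)n}\Bigr\},\qquad 0\le i\le mn.$$

If $i\ge n$, then $z^n\mid v_1$ for all $v\in\Gamma_i$, so $\rho_+(\Gamma_i)\ge n$. If $i\le(m-1)n$, then $e_m\in\Gamma_i$, so $\rho_-(\Gamma_i)=0$.

Let $\Lambda_\ell=\Gamma_{i_\ell}$ satisfy (c). Since $\rho_+(\Lambda_{n-1})\le n-1$ and $\rho_-(\Lambda_{k+1})\ge1$, we get
$$i_{n-1}\le n-1,\qquad i_{k+1}\ge(m-1)n+1.$$
Hence $k+1>n-1$. Each step increases $i_\ell$ by at most $m$, so
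$$m(k+2-n)\ge(m-2)n+2.$$
This rearranges to $mk\ge2(m-1)(n-1)$. ∎

## 5. Proof of Theorem B

Here $K=\mathbb C$. For $y\in\mathbb Z^d$, write $|y|=\sum_iy_i$ (a signed sum).

Define the frame by $\Phi(0)=I$ and $\Phi(x+e_i)=L^i(x)\Phi(x)$. The lattices $\Lambda(x)=R^m\Phi(x)$ are balanced of level $\sum n_ix_i$. They form a *decreasing* family, meaning that $\Lambda(x+e_i)\subset\Lambda(x)$. We first subdivide this family and then balance it.

**Lemma 5.1.** There is a decreasing family of lattices $\Gamma(\eta)$, $\eta\in\mathbb Z^d$, with
$$\operatorname{ind}\Gamma(\eta)=m|\eta|,\qquad\Gamma(n_1x_1,\dots,n_dx_d)=\Lambda(x).$$
In the nonresonant case, $\det L^i(x)=D_i(x_i)$ depends only on $x_i$, and we can arrange that $D_i(\lfloor\eta_i/n_i\rfloor)$ annihilates $\Gamma(\eta)/\Gamma(\eta+e_i)$.

*Proof.* We subdivide one direction at a time. For direction $i$, put $V(x)=\Lambda(x)/\Lambda(x+e_i)$, which has dimension $mn_i$. For $j\ne i$, inclusion induces maps $V(x+e_j)\to V(x)$.

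It suffices to find complete flags of submodules in all $V(x)$ such that these maps send the $r$-dimensional member into the $r$-dimensional member, for every $r$. Inserting the preimage of every $m$-th member then gives a decreasing family. Its index increases by $m$ along each edge of direction $i$, and by the same amounts as before in the other directions. For $d=1$, any flags will do.

*The case $d=2$.* Fixing $x_i$ gives a sequence of module maps $\varphi_s:V_{s+1}\to V_s$, $s\in\mathbb Z$. We seek $z$-invariant lines $l_s\subset V_s$ with $\varphi_s(l_{s+1})\subset l_s$.

On a finite interval, choose an invariant line at the largest index and take successive images. Whenever an image is zero, choose any invariant line instead. The invariant lines in $V_s$ form a compact subset of a projective space, and the compatibility conditions are closed. By Tychonoff's theorem there is a solution on all of $\mathbb Z$.

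Pass to the quotients $V_s/l_s$ and repeat. This produces the flags. The same argument then applies to the other direction.

*The nonresonant case.* The cokernel of $V(x+e_j)\to V(x)$ is
$$\Lambda(x)/\bigl(\Lambda(x+e_i)+\Lambda(x+e_j)\bigr).$$
It is annihilated by two coprime polynomials, so it is zero. Since the dimensions agree, the map is an isomorphism. In particular, $\chi(V(x))=D_i(x_i)$ depends only on $x_i$.

These isomorphisms commute around squares. So one flag for each value of $x_i$ can be transported consistently to all $V(x)$.

After subdivision, the characteristic polynomials of the new edges of direction $i$ divide $D_i(x_i)$ and do not depend on the other coordinates. By multiplicativity of $\chi$ around the new squares, the edges of direction $j\ne i$ still have characteristic polynomial $D_j(x_j)$. So coprimality persists, and we can proceed to the next direction. ∎

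**The refined family.** Put $b_i=k_i/2$. Write $y_i=N_ix_i+r_i$ with $0\le r_i\le N_i$, and set
$$\sigma_i=\min\bigl(\max(r_i-b_i,0),\,n_i\bigr),\qquad s_i=r_i-\sigma_i,\qquad\eta_i=n_ix_i+\sigma_i .$$
As $r_i$ increases, first $s_i$ goes from $0$ to $b_i$, then $\sigma_i$ goes from $0$ to $n_i$, and finally $s_i$ goes from $b_i$ to $k_i$.

Let $a_{i1},\dots,a_{ik_i}$ be the roots of $q_i$. Every $\Gamma(\eta)$ is regular at $q_1\cdots q_d$. Let $t_{iu}(s)$ be the number of integers in $[1,ms]$ that are congruent to $u$ modulo $k_i$. For matrices $g_{iu}\in GL_m(\mathbb C)$, to be chosen, put
$$X(y)=\{v\in\Gamma(\eta):\text{ the first }t_{iu}(s_i)\text{ entries of }v(a_{iu})g_{iu}\text{ vanish, for all }i,u\},$$
$$M(y)=q_1^{x_1}\cdots q_d^{x_d}\,X(y).$$

When $s_i=k_i$, the conditions at the roots of $q_i$ say that $v\in q_i\Gamma(\eta)$. Multiplication by $q_i$ does not affect the other conditions. So the two representations $(x_i,r_i)=(x,N_i)$ and $(x+1,0)$ of the same $y_i$ give the same $M(y)$.

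It follows that $M$ is a well-defined decreasing family. Its index is
$$\operatorname{ind}M(y)=m\sum_i(k_ix_i+\eta_i+s_i)=m|y|.$$

**Balancing one vertex.** Fix $y$, and put $\ell=|\eta|+\sum s_i$. We show that some choice of the $g_{iu}$ makes $X(y)$ balanced.

Let $S=\{i:0<\sigma_i<n_i\}$, $\nu=\sum_{i\in S}n_i$ and $b=\sum_{i\in S}b_i$. The lattice $\Gamma(\eta)$ lies between two of the balanced lattices $\Lambda(\cdot)$ whose levels differ by $\nu$. So its $m$ degrees lie in an interval of length $\nu$, and their mean is $|\eta|$. Each of them therefore differs from $|\eta|$ by at most $(m-1)\nu/m\le b$.

For $i\in S$ we have $s_i=b_i$. The $2b$ numbers $t_{iu}(s_i)$ with $i\in S$ thus all equal $\lfloor m/2\rfloor$ or $\lceil m/2\rceil$, and their sum is $mb$. Apply Corollary 3.2 to $\prod_{i\in S}q_i$, with level $|\eta|+b$. It gives a choice of the conditions with $i\in S$ that cuts out a balanced lattice. If $S$ is empty, $\Gamma(\eta)$ is already balanced.

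Now treat the indices $i\notin S$ one at a time. The current lattice is regular at $q_i$ and balanced of some level $\ell'$. Its degrees lie in $[\ell'+s_i-k_i,\ell'+s_i]$. By Corollary 3.2, suitable conditions at the roots of $q_i$ cut out a balanced lattice of level $\ell'+s_i$. At the end, $X(y)$ is balanced.

**Balancing all vertices.** We have $\rho_+(\Gamma(\eta))\le|\eta|+b\le\ell$, so $\Gamma(\eta)_{<\ell}$ has dimension $m\sum s_i$. This is also the number of linear conditions defining $X(y)$. By (F4), $X(y)$ is balanced exactly when the determinant of these conditions on $\Gamma(\eta)_{<\ell}$ is nonzero.

This determinant is a polynomial in the entries of the $g_{iu}$, and we have just shown that it is not identically zero. By the Baire category theorem, countably many hypersurfaces cannot cover a complex affine space. So one choice of invertible $g_{iu}$ balances every $M(y)$.

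**The net.** Let $\Psi(y)$ be the normalized basis of $M(y)$. By (F4),
$$\Psi(y+e_i)\Psi(y)^{-1}=z+p^i(y)$$
for constant matrices $p^i(y)$. These Lax matrices come from a frame, so $p$ is a skew parallelogram net. At $y=(N_ix_i)_i$ we have $\Psi(y)=\prod_i q_i^{x_i}\cdot\Phi(x)$. This gives the formula in the theorem.

Finally, suppose that $L$ is nonresonant, and put $x_i=\lfloor y_i/N_i\rfloor$. The polynomial $q_iD_i(x_i)$ annihilates $M(y)/M(y+e_i)$. These polynomials are pairwise coprime, so $p^i(y)$ and $p^j(y)$ have no common eigenvalue. The net equations give
$$\bigl(p^j(y)-p^i(y)\bigr)p^i(y)=p^i(y+e_j)\bigl(p^j(y)-p^i(y)\bigr).$$
So the column kernel of $p^j(y)-p^i(y)$ is invariant under $p^i(y)$. The two matrices agree on it, so they would share an eigenvalue if it were nonzero. Hence $p$ is evolvable. ∎

## 6. Proof of Theorem C

Call a $2\times2$ polynomial $P$ *primitive* if its entries have no common factor. By the Smith normal form, $R^2/R^2P\cong R/(\det P)$ in this case. The lattices between $R^2$ and $R^2P$ are then exactly
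$$\Gamma_f=R^2P+fR^2,\qquad f\text{ a monic divisor of }\det P,$$
and $\chi(R^2/\Gamma_f)=f$.

**Part 1.** Suppose that $P$ has no nontrivial monic factorization. Then it is primitive.

Suppose that $P(a)\xi=P(a')\xi'=0$ for distinct roots $a,a'$ and independent columns $\xi,\xi'$. The lattice $\{v\in R^2:v(a)\xi=v(a')\xi'=0\}$ contains $R^2P$, has index $2$, and contains no nonzero constant vector. By (F4), $P$ has a linear right factor, a contradiction. (This is the case treated in [1].)

So all roots have the same kernel. After a constant conjugation, the first column $(f,\tilde f)^T$ of $P$ vanishes at every root of $\det P$. Here $f$ is monic of degree $n$, and $\deg\tilde f<n$.

For a root $a$ of multiplicity $\mu_a$, put $p_a=\min(\operatorname{ord}_af,\operatorname{ord}_a\tilde f)\ge1$. Then $\sum p_a\le n$ and $\sum\mu_a=2n$. Choose $a$ with $\mu_a\ge2p_a$, and write $p=p_a$ and $w=z-a$.

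We claim that $\Gamma_{w^{2p}}$, which has index $2p$, is balanced. Let $v=(v_1,v_2)$ be an element of degree less than $p$. Its first entry is divisible by $w^p$, so $v_1=0$. Also, $w^{2p}$ divides
$$v\operatorname{adj}P=v_2\,(-\tilde f,f).$$
Hence $w^p\mid v_2$, and so $v=0$. This proves the claim.

Thus $P$ has a monic right factor of degree $p$, which forces $p=n$. Then $f=w^n$, $\tilde f=0$ and $\det P=w^{2n}$. Together with primitivity, this gives the stated form.

Conversely, let $P=\begin{pmatrix}w^n&c\\0&w^n\end{pmatrix}$ with $c(a)\ne0$. For $i\le n$ we have $\Gamma_{w^i}=w^iR\oplus R$, so $\rho_-=0$. For $i\ge n$ we have $\rho_+(\Gamma_{w^i})\ge n$ by (F3). So $\Gamma_{w^i}$ is not balanced for $0<i<2n$.

**Part 2.** By part 1, $P$ is a product of monic polynomials of degree at most $\lfloor s/2\rfloor$. Theorem A(1) gives the bound. By Theorem A(3), it is attained by $z^{\lfloor s/2\rfloor}I-J$.

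**Part 3.** Take $K=\mathbb R$. The module $R^2/R^2P$ is the direct sum of a part with nonreal spectrum and a part with real spectrum. The composition factors of the first have dimension two, and the second has even dimension. So there is a chain $R^2=\Delta_0\supset\dots\supset\Delta_n=R^2P$ with steps of dimension two.

The two degrees of $\Delta_j$ lie in $[0,n]$ and have mean $j$. So they differ from $j$ by at most $b=\lfloor n/2\rfloor$. Extend the chain constantly at both ends. Then $\Lambda_\ell=\Delta_{\ell-b}$ satisfies Theorem 4.1(c) with $k=2b$.

For odd $n$, sharpness follows from Theorem A(3). For even $n$, take $P=fI-J$ with $f=(z^2+1)^{n/2}$. The real intermediate lattices form a single chain with steps of dimension two, so a chain as in (c) must contain all of them. One of them is $fR\oplus R$, with degrees $n$ and $0$. Hence $k\ge n$. ∎

## 7. Proof of Theorem D

For $m=2$, put
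$$h(\Lambda)=\rho_+-\rho_-=\operatorname{ind}\Lambda-2\rho_-=2\rho_+-\operatorname{ind}\Lambda .$$

**Lemma 7.1.** Let $P\in M_2(R)$ and $q\in R$ be monic, of degrees $n$ and $k$. Suppose that $q$ and $\det P$ are coprime and have all their roots in $K$. Then $qP$ splits over $K$ if and only if some complete chain $R^2=\Gamma_0\supset\dots\supset\Gamma_{2n}=R^2P$ satisfies $h(\Gamma_i)\le k+1$ for all $i$.

*Proof.* Refine a chain as in Theorem 4.1(c) to a complete chain. A lattice between $\Lambda_\ell$ and $\Lambda_{\ell+1}$ has degrees in $[\ell-k,\ell+1]$, so $h\le k+1$.

Conversely, extend the complete chain constantly at both ends and put $\Lambda_\ell=\Gamma_{2\ell-k}$. If $0\le2\ell-k\le2n$, then $h(\Lambda_\ell)\equiv k\pmod2$, so $h(\Lambda_\ell)\le k$. The degrees $(2\ell-k\pm h)/2$ then lie in $[\ell-k,\ell]$. For the other $\ell\in[0,n+k]$, the degrees are $0$ or $n$ and lie in this interval as well. So (c) holds. ∎

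We reduce from the NP-complete problem INDEPENDENT SET [13]. An instance consists of a graph on $V=\{1,\dots,r\}$ and an integer $s$ with $1\le s\le r$. The question is whether there are $s$ pairwise nonadjacent vertices.

**Construction.** Let $\omega$ be twice the number of edges, plus two. Put $\theta=3r$. For $1\le j\le\omega$, define a set $E_j\subset V$ and an exponent $\nu_j$ as follows.

| $j$ | $E_j$ | $\nu_j$ |
|---|---|---|
| odd | $\varnothing$ | $\theta+s$ |
| even, $j<\omega$ | the $(j/2)$-th edge | $\theta+s-2$ |
| $\omega$ | $V$ | $\theta-s$ |

All $\nu_j$ are at least $2r$. Also put $E_0=V$. For $i\in V$, let $y_j(i)=0$ if $i\in E_j$, and $y_j(i)=1$ otherwise.

For $1\le j<\omega$, let $c_j\in\mathbb Q[z]$ be the polynomial of degree at most $r$ with
$$c_j(0)=1,\qquad c_j(i)=i^{\nu_j}\bigl(y_{j+1}(i)-y_{j-1}(i)\bigr)\quad(i\in V).$$
With $\gamma=\prod_{i\in V}(z-i)$, define the monic polynomials
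$$B_j=\begin{pmatrix}z^{\nu_j}&c_j\\0&z^{\nu_j}\end{pmatrix}\quad(j<\omega),\qquad B_\omega=\begin{pmatrix}z^{\nu_\omega}\gamma&1\\0&z^{\nu_\omega+r}\end{pmatrix}.$$
Put
$$\Phi_0=I,\qquad\Phi_j=\begin{pmatrix}0&1\\1&0\end{pmatrix}B_j\Phi_{j-1},\qquad P=\Phi_\omega,\qquad Q=(z+1)^{\theta-1}P.$$
Since $\omega$ is even, $P$ and $Q$ are monic. The polynomial $Q$ has degree $O(r^3)$, and its coefficients can be computed in polynomial time. We show that $Q$ splits over $K$ if and only if the graph has an independent set of size $s$.

**The intermediate lattices.** The determinant of $P$ is $\gamma$ times a power of $z$, and $P(0)=\operatorname{diag}(0,1)$. The roots of $\gamma$ are simple, so $P$ is primitive.

The intermediate lattices $\Gamma(x,S)$ therefore correspond to the divisors $z^x\prod_{i\in S}(z-i)$ of $\det P$, where $S\subset V$. Each step of a complete chain either increases $x$ by one or adds one element to $S$.

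Let $\xi=(0,1)^T$ and $i\in V$. By induction, $\Phi_j(i)\xi$ is a nonzero multiple of $(y_j(i),y_{j+1}(i))^T$ for $0\le j<\omega$. The induction step uses $y_j=1$ for odd $j$, and $y_{j-1}=y_{j+1}$ for even $j$. Since $(y_{\omega-1},y_\omega)=(1,0)$, we get $P(i)\xi=0$. Hence
$$\Gamma(x,S)=\{v\in\Gamma(x,\varnothing):v(i)\xi=0\text{ for all }i\in S\}.$$

Choose $c_\omega\in\mathbb Q[z]$ with $c_\omega\gamma\equiv1\pmod{z^{\nu_\omega+r}}$. As $x$ increases, $\Gamma(x,\varnothing)$ runs through the lattices
$$\bigl(R\,(z^\alpha,c_j)+R\,(0,z^\beta)\bigr)\,\Phi_{j-1},\qquad j=1,\dots,\omega .$$
For each $j$, first $\alpha$ rises from $0$ to $\nu_j$ with $\beta=0$. Then $\alpha=\nu_j$ stays fixed and $\beta$ rises to $\nu_j$, or to $\nu_\omega+r$ when $j=\omega$. Indeed, these lattices contain $R^2\Phi_j\supset R^2P$, and their determinants are, up to sign, the successive powers of $z$. Call the position $(\alpha,\beta)=(\nu_j,0)$ the *$j$-th peak*.

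**Computing $h$.** By (F3), right multiplication by $\Phi_{j-1}$ preserves $h$. So we may replace $\Gamma(x,S)$ by the lattice of all $u\in R(z^\alpha,c_j)+R(0,z^\beta)$ that satisfy
$$u_1(i)\,y_{j-1}(i)+u_2(i)\,y_j(i)=0\qquad(i\in S).$$
This lattice has index $\alpha+\beta+|S|$.

A vector in it with $u_1\ne0$ has degree at least $\alpha$. The vectors with $u_1=0$ are exactly the multiples of $\bigl(0,\ z^\beta\prod_{i\in S\setminus E_j}(z-i)\bigr)$. Thus
$$\rho_-\ge\min\bigl(\alpha,\ \beta+|S\setminus E_j|\bigr),$$
and at the peak $\rho_-=|S\setminus E_j|$. So the value of $h$ at the $j$-th peak is
$$h_j(S)=\nu_j-|S|+2|S\cap E_j|. \tag{1}$$
Since $\beta-\alpha\le r$ and $\alpha-\beta\le\nu_j$, at every position of the $j$-th stage we have
$$h\le\max\bigl(\beta-\alpha+|S|,\ \alpha-\beta-|S|+2|S\cap E_j|\bigr)\le\max\bigl(2r,\ h_j(S)\bigr). \tag{2}$$

**Correctness.** By Lemma 7.1, $Q$ splits over $K$ exactly when some complete chain for $P$ has $h\le\theta$ throughout.

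Suppose that such a chain exists, and let $S_j$ be a set with which it visits the $j$-th peak. Then $S_1\subset\dots\subset S_\omega$. By (1), the first peak gives $|S_1|\ge s$ and the last gives $|S_\omega|\le s$. So all $S_j$ equal one set $S$ of size $s$. The remaining even peaks give $|S\cap E_j|\le1$ for every edge $E_j$. Hence $S$ is independent.

Conversely, let $S$ be an independent set of size $s$. Build a chain in three parts.

1. Add the elements of $S$ while $x=0$. Here $h\le\operatorname{ind}\le r$.
2. Increase $x$ to its maximum. By (1) and (2), $h\le\theta$ throughout.
3. Add the remaining vertices. Here $\rho_+\le\deg P$ and $\operatorname{ind}\ge2\deg P-r$, so $h\le r$.

Therefore $Q$ splits. ∎
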